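# Exact mobility edges of slowly varying off-diagonal tight-binding models in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tight-binding models on $\mathbb Z^d$, $d\ge2$, whose hopping amplitude and potential carry the slowly varying modulation $\cos(2\pi\alpha|n|^v+\phi)$, $0<v<1$, with strengths $\lambda$ and $\mu$. In an explicit range of parameters we prove that $E_\pm=\pm(2d-|\mu\pm2d\lambda|)$ are mobility edges. On the outer side the spectrum is pure point with exponentially localized states, for all phases outside a set of Hausdorff dimension zero. On the inner side there is absolutely continuous spectrum up to the edge, for every phase. For the purely off-diagonal model on the square lattice this determines the whole absolutely continuous spectrum for every $0<\lambda<1$. For $d=1$ the formulas reduce to those proposed by Liu and Guo. The proofs rest on the focusing of waves onto the lattice axes and on a virial estimate for states trapped in spherical shells.

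## I. Introduction

Anderson localization [1] depends strongly on the dimension, and so does our knowledge of the mobility edge, the energy that separates localized from extended states. For the weakly disordered Anderson model in $d\ge3$, absolutely continuous (a.c.) spectrum has only recently been announced [2]. Exact edges are known mainly in one dimension, for example in special quasiperiodic chains [3].

Slowly varying chains form another such class. Das Sarma, He and Xie [4] found mobility edges for the potential $\cos(2\pi\alpha n^v)$. Stolz [5] and Simon and Zhu [6] gave rigorous treatments of potentials of this kind. Liu and Guo [7] put the modulation on the hopping and obtained edges with a kink at $\mu=2\lambda$, by a heuristic argument supported by numerics. Last and Lukic [8] proved that a Jacobi matrix of square-summable variation has a.c. spectrum on the intersection of its frozen bands, which accounts for these edges when $v<1/2$. Later work [9,10] treats further chains.

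In higher dimensions, mobility edges have been proved for decaying, sparse or trimmed random potentials [11–13]. Radial potentials in the continuum can be analyzed by separation of variables [14,15]. On a lattice a radial modulation does not separate, and neither transfer matrices nor partial waves are available. We have found no earlier determination of its mobility edges.

We consider the following extension of the model of Ref. [7] to $\ell^2(\mathbb Z^d)$:

$$
(H\psi)(n)=-\sum_{n'\sim n}a\!\left(\theta\big(\tfrac{n+n'}2\big)\right)\psi(n')+b(\theta(n))\,\psi(n), \tag{1}
$$

$$
a(\theta)=1+\lambda\cos\theta,\qquad b(\theta)=\mu\cos\theta,\qquad \theta(x)=2\pi\alpha|x|^v+\phi .
$$

The sum runs over nearest neighbours, and $|x|$ is the Euclidean norm unless stated otherwise. We take $\alpha>0$, $0<v<1$, $0\le\lambda<1$, $\mu\in\mathbb R$ and $(\lambda,\mu)\neq(0,0)$. The constant-potential model of Ref. [7] corresponds to $\mu=0$, up to an energy shift.

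Section II derives the formulas for the edges and states the theorems. Section III proves them, and Sec. IV collects the conclusions and the open points.

## II. Analytical results

At $r=|x|$ the phase changes at the rate $h=d\theta/dr=2\pi\alpha v\,r^{v-1}$, which tends to zero. Far from the origin $H$ therefore resembles the operator with frozen dispersion

$$
H_0(\theta,p)=b(\theta)-2a(\theta)\sum_{j=1}^d\cos p_j .
$$

Its band is $[b-2da,\,b+2da]$. The union of these bands over $\theta$ is $[E_{\min},E_{\max}]$, with $E_{\min}=-2d-|\mu-2d\lambda|$ and $E_{\max}=2d+|\mu+2d\lambda|$. Their intersection is $[E_-,E_+]$, with

$$
E_-=-2d+|\mu-2d\lambda|,\qquad E_+=2d-|\mu+2d\lambda| . \tag{2}
$$

It is empty if $|\mu|>2d$. For $d=1$ and $\mu\ge0$, Eq. (2) gives both branches found in Ref. [7].

Outside $[E_-,E_+]$ a wave meets infinitely many closed barriers. This alone does not locate a transition. Tunnelling between resonant shells could prevent localization. Inside the interval, a wave that drifts in direction could still be totally reflected.

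A wave along a coordinate axis, with zero transverse momentum, propagates at every $\theta$ exactly when $E_-<E<E_*$, where

$$
E_*=\min_\theta\,[\,b-2(d-2)a\,]=-2(d-2)-|\mu-2(d-2)\lambda| .
$$

This window is nonempty exactly when

$$
|\mu-2(d-1)\lambda|<2 . \tag{3}
$$

Let $\langle n\rangle=(1+|n|^2)^{1/2}$ and $\rho=\sum_n\langle n\rangle^{-2d}\rho_n$, where $\rho_n$ is the spectral measure of the site $n$. We say that the a.c. spectrum *fills* an interval if $d\rho/dE>0$ almost everywhere on it.

**Theorem 1.** Let $d\ge2$.

(a) The essential spectrum of $H$ is $[E_{\min},E_{\max}]$. Outside $[E_-,E_+]$, the measure $\rho$ is carried by a set of Hausdorff dimension zero.

(b) If (3) holds, then for every $\phi$ the a.c. spectrum fills $(E_-,E_*)$.

(c) If (3) holds, then for all $\phi$ outside a set of Hausdorff dimension zero the spectrum below $E_-$ is pure point. The eigenvalues are dense in $(E_{\min},E_-)$, and their eigenfunctions decay exponentially.

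Multiplication by $(-1)^{n_1+\dots+n_d}$ turns $H(\lambda,\mu)$ into $-H(\lambda,-\mu)$. Hence the mirror statements hold at $E_+$ when $|\mu+2(d-1)\lambda|<2$. For $d=2$ and $\mu=0$ both conditions hold and $E_*=0$, so the two windows cover $[E_-,E_+]$ up to three points.

If distance is measured along the bonds, the a.c. spectrum can be found for all parameters.

**Theorem 2.** Replace $|x|$ by $|x|_1=\sum_j|x_j|$ in (1). Then Theorem 1(a) still holds. For every $d\ge2$, every $\phi$ and $|\mu|<2d$, the a.c. spectrum fills $[E_-,E_+]$. For $|\mu|\ge2d$ there is none.

## III. Rigorous verification

Below, $c$ and $C$ are positive constants that may change from line to line, and $H_\Lambda$ is the restriction of $H$ to a set $\Lambda$. We use the eigenfunction expansion [16]: for $\rho$-almost every $E$ there is a nonzero solution of $H\psi=E\psi$ with $|\psi(n)|\le C\langle n\rangle^d$. We call it a generalized eigenfunction.

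### A. Barriers: proof of Theorem 1(a)

This subsection applies to both norms. The coefficients are almost constant on arbitrarily large cubes, at every value of $\theta$, which gives Weyl sequences for each frozen band. Conversely, the quadratic form of $H$ lies between those of the multiplication operators $b\pm\sum_{n'}a$. This identifies the essential spectrum.

The rest is a barrier argument of Simon–Spencer type [17]. Each energy outside $[E_-,E_+]$ is interior to a compact interval $K$ such that, for some $\theta_0$,

$$
|b(\theta_0)-E|>2d\,a(\theta_0)\qquad\text{for all }E\in K .
$$

Let $\phi$ range over a short arc around a point $\phi_0$. Define $r_k$ by $2\pi\alpha r_k^v+\phi_0=\theta_0+2\pi k$, and put

$$
\ell_k=r_{k+1}-r_k,\qquad B_k=\{|n|<r_k\},\qquad \Lambda_k=B_{k+1}\setminus B_k .
$$

Then $r_k\asymp k^{1/v}$ and $\ell_k\asymp k^{1/v-1}$. The sets do not depend on $\phi$ within the arc.

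For large $k$ and $||n|-r_k|\le c\ell_k$, the eigenvalue equation with $E\in K$ gives $|\psi(n)|\le e^{-c}\max_{n'\sim n}|\psi(n')|$. Iteration yields

$$
|\psi(n)|\le e^{-c\ell_k}\max_{\Lambda_{k-1}\cup\Lambda_k}|\psi|\qquad\text{if }\ ||n|-r_k|\le2 . \tag{4}
$$

The same bound holds for eigenvectors of $H_{\Lambda_{k-1}}$ and $H_{\Lambda_k}$ with eigenvalue in $K$, extended by zero.

For a generalized eigenfunction set $\psi_k=1_{\Lambda_k}\psi$ and $m_k=\|\psi_k\|$. By (4), for large $k$,

$$
\|(H-E)1_{B_k}\psi\|\le e^{-c\ell_k},\qquad
\|(H-E)\psi_k\|\le e^{-c\ell_k}(m_{k-1}+m_k+m_{k+1}). \tag{5}
$$

So for all large $k$, $E$ lies within $e^{-c\ell_k}$ of one of the $O(r_k^d)$ eigenvalues of $H_{B_k}$. Such energies form a set of Hausdorff dimension zero. ∎

### B. A current criterion

The following is a variant of the criterion of Kiselev and Last [18].

**Lemma 1.** Suppose that for almost every $E$ in an interval there is a function $u$ on $\mathbb Z^d$ such that, with $f=(H-E)u$,

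$$
\sum_{|n|\le R}|u(n)|^2\le CR\quad(R\ge1),\qquad \langle n\rangle^df\in\ell^2,\qquad \operatorname{Im}\langle u,f\rangle\ne0 .
$$

Then the a.c. spectrum fills the interval.

*Proof.* By Fatou's theorem, at almost every $E$ with $d\rho/dE=0$,

$$
\epsilon\,\|(H-E-i\epsilon)^{-1}\langle n\rangle^{-d}\|_{\rm HS}^2=\int\frac{\epsilon\,d\rho(t)}{(t-E)^2+\epsilon^2}\to0\qquad(\epsilon\downarrow0).
$$

Suppose $u$ exists at such an $E$, and let $\psi=(H-E-i\epsilon)^{-1}f$. Then $\operatorname{Im}\langle f,\psi\rangle=\epsilon\|\psi\|^2\to0$.

Let $\chi$ be an $\epsilon$-Lipschitz cutoff, equal to $1$ for $|n|\le1/\epsilon$ and to $0$ for $|n|\ge2/\epsilon$. We have

$$
\langle\chi u,f\rangle=\langle f,\psi\rangle+\big\langle(\chi-1)f+[H,\chi]u+i\epsilon\chi u,\ \psi\big\rangle .
$$

The left vector in the last term has norm $O(\epsilon^{1/2})$, so that term tends to zero. Hence $\operatorname{Im}\langle u,f\rangle=0$, a contradiction. ∎

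### C. Focused beams: proof of Theorem 1(b)

We construct $u=e^{i\Phi}$ near the positive $x_1$ axis, in the spirit of Gaussian beams [19]. Scattering channels at stable directions are familiar for potentials homogeneous of degree zero [20,21]. Here the stability comes from the lattice dispersion, after averaging over the modulation.

**The focusing exponent.** For $E\in(E_-,E_*)$ define $q(\theta)\in(0,\pi)$ by $2a(\cos q+d-1)=b-E$, and put $s=\sin q$. Write $\operatorname{av}$ for the average over $\theta$. Let the constant $\zeta$ solve the first equation below, and define $\sigma$ by the second:

$$
\operatorname{av}\frac{(q+\zeta)^2}{s}=\operatorname{av}(q+\zeta),\qquad \sigma=\operatorname{av}\frac{q+\zeta}{s}. \tag{6}
$$

Eliminating $\zeta$ gives $\sigma(1-\sigma)=D$, where

$$
D=\operatorname{av}\frac1s\,\operatorname{av}\frac{q(q-s)}s-\operatorname{av}\frac qs\,\operatorname{av}\frac{q-s}s
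=\iint\frac{(q-q')\,[(q-s)-(q'-s')]}{ss'}\,\frac{d\theta\,d\theta'}{8\pi^2}.
$$

Here primes denote values at $\theta'$. Since $q-\sin q$ is increasing, $D>0$ unless $q$ is constant, which happens for at most one $E$. Thus $\operatorname{Re}\sigma<1$, which is the focusing property.

The function $D(E)$ is real-analytic and not constant. To see this, let $E\downarrow E_-$. If $b-2da$ is not constant, then $\operatorname{av}(1/s)\to\infty$ while the other three averages have finite positive limits, so $D\to\infty$. If $b-2da$ is constant, then $q\asymp(E-E_-)^{1/2}$ uniformly in $\theta$, so $D\to0$.

Almost every $E$ therefore falls under one of two cases.

- **Case I:** $D>1/4$. We take the root with $\operatorname{Im}\zeta>0$.
- **Case II:** $0<D<1/4$. We take the real root with $1/2<\sigma<1$.

**Weights.** Choose $\kappa$ and $\eta$ with

$$
0<2\eta\le\min(v,\,1-v,\,2\kappa,\,1-2\kappa).
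$$

In Case I take $\kappa=1/4$. In Case II fix an integer $L$ with $\beta_*=1-2L(1-\sigma)<0$, and define $\kappa$ by $\beta_*+2L\kappa=2\kappa+\eta$. This is allowed for small $\eta$, because $\kappa\to-\beta_*/(2L-2)\in(0,1/2)$ as $\eta\to0$.

Write $x=(x_1,y)$ and $\omega=y/r$. A *monomial* is an expression $r^{-\beta}(\ln r)^l\omega^\gamma c(\theta)$ with $c$ smooth and periodic. Its *weight* is $\beta+\kappa|\gamma|$. In the region $x_1>0$, $|y|\le2x_1^{1-\kappa}$, a monomial of weight $w$ is $O(r^{-w+o(1)})$. We write $O_w$ for a series of monomials of weight at least $w$, with finitely many below any given weight.

Treating $r,\omega,\theta$ as independent variables, we have

$$
\partial_1=\sqrt{1-|\omega|^2}\,\mathcal D,\qquad \nabla_y=\omega\mathcal D+r^{-1}\nabla_\omega,\qquad \mathcal D=\partial_r+h\partial_\theta-r^{-1}\omega\cdot\nabla_\omega .
$$

Thus $\partial_1$ raises weights by at least $2\eta$, and $\nabla_y$ by at least $\kappa+2\eta$.

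Call a finite sum of monomials $\Phi$ *admissible* if

$$
\partial_1\Phi=q+O_\eta,\qquad \nabla_y\Phi=(q+\zeta)\omega+O_{\kappa+\eta}.
$$

With $\Delta_j^\pm\Phi=\Phi(x\pm e_j)-\Phi(x)$ and $a_j^\pm=a(\theta(x\pm e_j/2))$, the error of $e^{i\Phi}$ is

$$
\mathcal N(\Phi)=e^{-i\Phi}(H-E)e^{i\Phi}=b-E-\sum_{j,\pm}a_j^\pm e^{i\Delta_j^\pm\Phi}.
$$

For admissible $\Phi$, Taylor's theorem expands $\mathcal N(\Phi)$ in monomials, up to a remainder $O(r^{-N})$ for any $N$.

**The correction step.** Let $\Psi=rf(r,\omega)+h^{-1}g(r,\omega,\theta)$, where $f$ and $g$ are finite sums of monomials of weight at least $w$. Assume either that $w\ge2\kappa+\eta$, or that $w\ge\eta$ and $\Psi$ is independent of $\omega$.

Then $\partial_1\Psi=O_w$ and $\nabla_y\Psi=\nabla_\omega f+O_{w-\kappa+2\eta}$. In both alternatives $\nabla_y\Psi=O_{\kappa+\eta}$, so $\Phi+\Psi$ is admissible whenever $\Phi$ is. Counting weights gives

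$$
e^{i\Delta_j^\pm\Psi}-1=\pm i\partial_j\Psi+O_{w+\eta},
$$

$$
a_j^+e^{i\Delta_j^+\Phi}-a_j^-e^{i\Delta_j^-\Phi}=
\begin{cases}2ias+O_\eta,&j=1,\\ 2ia(q+\zeta)\omega_j+O_{\kappa+\eta},&j\ge2.\end{cases}
$$

Therefore

$$
\mathcal N(\Phi+\Psi)-\mathcal N(\Phi)=2as\Big[(1+r\partial_r)f+\Big(\frac{q+\zeta}s-1\Big)\omega\cdot\nabla_\omega f+\partial_\theta g\Big]+O_{w+\eta}. \tag{7}
$$

The average of the bracket is $[1+r\partial_r+(\sigma-1)\omega\cdot\nabla_\omega]f$. On $r^{-\beta}\omega^\gamma P(\ln r)$ this operator acts by

$$
P\mapsto[1-\beta+(\sigma-1)|\gamma|]P+P',
$$

which maps polynomials onto polynomials. So $f$ can produce any prescribed average, and $g$ is then found by integration in $\theta$. In this way any finite sum of monomials can be cancelled, using only the exponents $(\beta,\gamma)$ that occur in it.

**Construction of the phase.** Start from

$$
\Phi_0=r\operatorname{av}q+h^{-1}G_0(\theta)+\tfrac12|\omega|^2\big(\zeta r+h^{-1}G_2(\theta)\big),
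$$

$$
\frac{dG_0}{d\theta}=q-\operatorname{av}q,\qquad \frac{dG_2}{d\theta}=q+\zeta-\frac{(q+\zeta)^2}{s}.
$$

Both functions are periodic, $G_2$ because of (6). The parts of the derivatives with $\beta=0$ are

$$
\partial_1\Phi_0=q-\frac{(q+\zeta)^2}{2s}|\omega|^2+O(|\omega|^4),\qquad \nabla_y\Phi_0=(q+\zeta)\omega+O(|\omega|^3).
$$

All other terms have $\beta\ge2\eta$, and those in $\nabla_y\Phi_0$ contain a factor $\omega$. So $\Phi_0$ is admissible, and the $\beta=0$ part of $\mathcal N(\Phi_0)$ is $O(|\omega|^4)$. We now make three rounds of corrections.

1. The series $\mathcal N(\Phi_0)$ is even in $\omega$, so its monomials that depend on $\omega$ have weight at least $2\kappa+2\eta$. Corrections independent of $\omega$ with $\beta\ge2\eta$ preserve the evenness and the $\beta=0$ part, and hence this property. By (7), finitely many of them give $\mathcal N=O_{2\kappa+2\eta}$.

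2. In Case II only, add the correction with $f=ir^{-\beta_*}|\omega|^{2L}$, of weight $2\kappa+\eta$. The averaged bracket in (7) vanishes by the choice of $\beta_*$, and we choose $g$ so that the bracket itself vanishes. We still have $\mathcal N=O_{2\kappa+2\eta}$.

3. Apply (7) repeatedly, gaining $\eta$ each time, until $\mathcal N=O_{d+2}$.

The resulting phase satisfies

$$
\operatorname{Im}\nabla_y\Phi=
\begin{cases}(\operatorname{Im}\zeta)\,\omega+O_{\kappa+\eta},&\text{Case I},\\ 2Lr^{-\beta_*}|\omega|^{2L-2}\omega+O_{\kappa+2\eta},&\text{Case II}.\end{cases}
$$

In Case II we used that $\Phi_0$ is real. Integrate from $(t,0)$ to $(t,y)$ with $\frac12\le|y|/t^{1-\kappa}\le2$. The leading term contributes at least $ct^{1-2\kappa}$ in Case I and $ct^{1-2\kappa-\eta}$ in Case II. The remainder is smaller by a factor $t^{-\eta+o(1)}$. Hence, for large $t$ and these $y$,

$$
|e^{i\Phi(t,y)}|\le e^{-ct^\eta}|e^{i\Phi(t,0)}| . \tag{8}
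$$

**The current.** Let $u=e^{i\Phi}$ at the sites $(t,y)$ with $t\ge t_0$ and $|y|\le t^{1-\kappa}$, and let $u=0$ elsewhere. Here $t_0$ is large. Define the mass of a slice and the current leaving it:

$$
M_t=\sum_y|u(t,y)|^2,\qquad J_t=\sum_ya_1^+\operatorname{Im}\big[u(t,y)^*u(t+1,y)\big].
$$

Admissibility gives $u(t+1,y)/u(t,y)=e^{iq+o(1)}$ wherever $u(t,y)\neq0$. Since $\sin q\ge c$, we have $J_t\asymp M_t$.

For $t>t_0$, the norm of $(H-E)u$ on the slice $t$ is at most $Ct^{-d-1}M_t^{1/2}$. This follows from $\mathcal N=O_{d+2}$ inside the beam, and from (8) and the boundedness of $\nabla\Phi$ at its boundary. The continuity equation

$$
J_t-J_{t-1}=-\operatorname{Im}\sum_yu^*(H-E)u
$$

now gives $J_{t-1}/J_t=1+O(t^{-d-1})$. Thus $J_t\to J_\infty\in(0,\infty)$ and $M_t\asymp1$. The hypotheses of Lemma 1 hold, with $\operatorname{Im}\langle u,(H-E)u\rangle=-J_\infty$. ∎

### D. Proof of Theorem 2

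Since $E_+-E_-=4d-2\max(|\mu|,2d\lambda)$, it remains to treat $E\in(E_-,E_+)$. Inside the positive orthant use the coordinates $t=\sum_jn_j$ and $y=(n_2,\dots,n_d)$. The coefficients depend only on $t$, and we extend them to all $y\in\mathbb Z^{d-1}$. Write

$$
1+\sum_{j\ge2}e^{i\xi_j}=\Gamma(\xi)e^{i\vartheta(\xi)}.
$$

On functions $e^{i\xi\cdot y-it\vartheta}\varphi(t)$ the extended operator acts as a chain with hopping $\Gamma a$ and potential $b$.

We have $\Gamma(0)=d$, $\nabla\Gamma(0)=0$ and $\nabla\vartheta(0)=\mathbf1/d$, where $\mathbf 1=(1,\dots,1)$. For small $\xi$, the equation $2\Gamma a\cos q=b-E$ therefore defines $q\in(0,\pi)$.

Apply Sec. III C to this chain, with no variable $\omega$. We obtain a phase $\Phi(t;\Gamma)$ with $\partial_t\Phi=q+o(1)$ and $\mathcal N=O(t^{-d-1})$. Its coefficients are smooth in $\Gamma$, so its $\Gamma$-derivatives are $O(t)$. The current argument shows, uniformly in $\xi$, that $|e^{i\Phi}|\asymp1$ and that the current has a positive limit.

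Take a nonzero smooth $\chi$ supported near $0$, and put

$$
\tilde u(t,y)=\int\chi(\xi)\,e^{i[\xi\cdot y-t\vartheta(\xi)+\Phi(t;\Gamma(\xi))]}\,d\xi .
$$

By Parseval's identity, $\tilde u$ has bounded slice norms, an error of slice norm $O(t^{-d-1})$, and a current with a positive limit.

The $\xi$-gradient of the phase is $y-t\mathbf1/d+O(|\xi|t)$. If the support of $\chi$ is small enough, integration by parts gives $\tilde u=O((t+|y|)^{-N})$ for every $N$ when $|y-t\mathbf1/d|\ge t/(4d^2)$. The cone $|y-t\mathbf1/d|\le t/(2d^2)$, $t\ge t_0$, lies inside the orthant, away from its faces. The restriction of $\tilde u$ to this cone satisfies the hypotheses of Lemma 1. ∎

### E. A virial estimate

We return to the Euclidean norm and assume (3). Let $K\subset(E_{\min},E_-)$ be a compact interval. In Sec. III A take for $\theta_0$ a maximum point of $U=b-2da$. Write $H'=\partial H/\partial\phi$.

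**Lemma 2.** For all large $k$, all $E\in K$ and all $\phi$ in the arc, every unit vector $\varphi$ supported in $\Lambda_k$ with $\|(H-E)\varphi\|\le r_k^{-2}$ satisfies

$$
c/k\le\langle\varphi,H'\varphi\rangle\le C/k .
$$

*Proof.* It suffices to show that every sequence of such data with $k\to\infty$ has a subsequence along which $k\langle\varphi,H'\varphi\rangle$ has a finite positive limit.

*Calculus.* Let $S^m$ consist of the smooth symbols $z(x,p)=\sum_l\hat z(x,l)e^{il\cdot p}$ on $\mathbb R^d\times\mathbb T^d$ with

$$
|\partial_x^\gamma\partial_p^\delta z|\le C_{\gamma\delta}\langle x\rangle^{m-(1-v)|\gamma|}.
$$

Put $\operatorname{Op}(z)\psi(n)=\sum_l\hat z(n,l)\psi(n+l)$. After Fourier transformation this is the standard calculus $S^m_{1-v,0}$ on the torus [22]. We use three facts:

- Symbols in $S^0$ give bounded operators.
- $\operatorname{Op}(z)^*=\operatorname{Op}(z^*)$ to leading order.
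- A product $\operatorname{Op}(z_1)\operatorname{Op}(z_2)$ has the symbol $\sum_\gamma(-i)^{|\gamma|}\partial_p^\gamma z_1\,\partial_x^\gamma z_2/\gamma!$, in the asymptotic sense.

We smooth all symbols near $x=0$, which does not affect the argument. The symbol of $H$ is $H_0+O(h)$. Write $V=\nabla_pH_0$ and $\hat x=x/r$.

*The limit measure.* We form a semiclassical measure [23]. Pass to a subsequence along which the energies converge to some $E\in K$ and

$$
\langle\varphi,\operatorname{Op}[F(\theta(x),\hat x,p)]\varphi\rangle\to\int F\,d\mathfrak m
$$

for every smooth $F$ on $\mathbb T\times S^{d-1}\times\mathbb T^d$. Operators of negative order do not contribute in the limit. Hence $\mathfrak m$ is a probability measure, and it is carried by $\{H_0=E\}$.

The expectation of $i[H,\operatorname{Op}(h^{-1}F)]$ is $O(1/r_k)$, because $\varphi$ is an approximate eigenvector. Its leading symbol gives

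$$
\int\big[(\hat x\cdot V)\,\partial_\theta F-\partial_\theta H_0\;\hat x\cdot\nabla_pF\big]\,d\mathfrak m=0 . \tag{9}
$$

Since $E_-<E_*$, there is $\delta>0$ such that $H_0\ge E_-+c$ outside the cube $Q=\{\max_j|p_j|<\pi-\delta\}$. On the support of $\mathfrak m$ we can therefore regard $p$ as a vector in $Q$.

*The virial identity.* Choose a smooth periodic $G(p)$ equal to $p$ on $Q$, and let $A=\operatorname{Op}(h^{-1}\hat x\cdot G)$. The field $Y=\hat x/h$ satisfies

$$
Y\cdot\nabla\theta=1,\qquad \partial_iY_j=\frac{\delta_{ij}-v\hat x_i\hat x_j}{hr},\qquad \partial^2Y=O(r^{-1-v}).
$$

In the expansion of $AH$, the terms with two or more $p$-derivatives vanish on $Q$. The first-order term contains $Y\cdot\nabla_x$ applied to the symbol of $H$, which equals its $\phi$-derivative up to $O(1/r)$. Thus $i[H,A]+H'$ has the symbol

$$
\frac{G\cdot V-v(\hat x\cdot V)(\hat x\cdot G)}{hr}+z+O(1/r),
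$$

where $z\in S^0$ vanishes on $Q$. The last bound also holds for all $p$-derivatives.

Outside $Q$ we may divide by $H_0$ minus the energy. Doing so finitely many times writes $\operatorname{Op}(z)$ as $B(H-E_k)$ plus an operator of order $-1$, where $B$ is bounded and $E_k$ is the energy of $\varphi$. So $\operatorname{Op}(z)$ and $[H,A]$ both have expectation $O(1/r_k)=o(1/k)$. On $\Lambda_k$ we have $hr=2\pi vk+O(1)$. It follows that

$$
k\langle\varphi,H'\varphi\rangle\to\frac1{2\pi v}\int\big[p\cdot V-v(\hat x\cdot V)(\hat x\cdot p)\big]\,d\mathfrak m . \tag{10}
$$

*Convexity.* The set $\mathcal F_\theta=\{p\in Q:H_0(\theta,p)\le E\}$ is symmetric about $0$, and $\sum_j\cos p_j>d-2$ on it. Such a set is convex. This is known [24], and we include the short proof.

The set is star-shaped. So it suffices to show that $\sum_jc_j\xi_j^2>0$ for each nonzero tangent vector $\xi$ of its boundary, where $c_j=\cos p_j$. At most one $c_j$, say $c_1$, is nonpositive, and only $c_1<0$ needs an argument. In that case $\sum_{j\ge2}(1-c_j)<1-|c_1|$. The function $t\mapsto(1-t)^{-1}-(1-t)$ is increasing and superadditive on $[0,1)$, so

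$$
\sum_{j\ge2}\frac{\sin^2p_j}{c_j}<\frac{\sin^2p_1}{|c_1|}.
$$

The Cauchy–Schwarz inequality, applied to $\sum_j\xi_j\sin p_j=0$, then gives $|c_1|\xi_1^2<\sum_{j\ge2}c_j\xi_j^2$.

*Positivity.* Let $p_\perp=p-(\hat x\cdot p)\hat x$. The support of $\mathfrak m$ avoids $\theta=\theta_0$. For smooth $g$ we may therefore use $F=\int_{\theta_0}^\theta g(\theta',\hat x,p_\perp)\,d\theta'$ in (9), cut off away from the support. This gives

$$
\int(\hat x\cdot V)\,g(\theta,\hat x,p_\perp)\,d\mathfrak m=0 .
$$

The identity extends from smooth to bounded Borel $g$.

Take for $g$ the $\hat x$-component of the midpoint of the chord $\mathcal F_\theta\cap(p_\perp+\mathbb R\hat x)$. For $p\in\partial\mathcal F_\theta$, let $\tilde p\in\mathcal F_\theta$ be its reflection in this midpoint. By symmetry and convexity,

$$
(\hat x\cdot p-g)\,\hat x=\tfrac12(p-\tilde p)\in\mathcal F_\theta .
$$

Since $V$ is an outward normal at $p$ (or zero), we get $(\hat x\cdot p-g)(\hat x\cdot V)\le p\cdot V$. The integral in (10) is therefore at least $(1-v)\int p\cdot V\,d\mathfrak m$.

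Finally, $p\cdot V=2a\sum_jp_j\sin p_j>0$ on $Q\setminus\{0\}$. Suppose that $\mathfrak m$ were concentrated at $p=0$. Then (9) with $F=(dU/d\theta)\sum_j\hat x_j\sin p_j$ would give $dU/d\theta=0$ on its support, where also $U=E$. This is impossible, because the only critical values of $U$ are $E_{\min}$ and $E_-$. ∎

### F. Elimination of resonances: proof of Theorem 1(c)

We remove double resonances by exploiting algebraic dependence on a parameter, as Bourgain and Goldstein did for quasiperiodic operators [25]. Shells are highly degenerate in $d\ge2$, so we need a statement about approximate eigenvectors.

**Lemma 3.** Let $T(\phi)$ be a Hermitian $N\times N$ matrix whose entries are trigonometric polynomials of degree at most one, with $\|T'\|\le C_0$. Let $\epsilon/\delta$ be small in terms of $C_0$. Consider the set of $\phi$ for which some unit vector $\Psi$ satisfies

$$
\|T\Psi\|\le2\epsilon^2,\qquad |\langle\Psi,T'\Psi\rangle|\ge\delta .
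$$

This set is covered by $O(N)$ arcs of total length $O(N^3\epsilon/\delta)$.

*Proof.* Let $R=(T-i\epsilon)^{-1}$, so that $R'=-RT'R$. For such a $\Psi$ we have $R\Psi=i\Psi/\epsilon+O(1)$ and $R^*\Psi=-i\Psi/\epsilon+O(1)$. Hence $\|R'\|_{\rm HS}\ge\delta/(2\epsilon^2)$.

The real and imaginary parts of the entries of $R$ are bounded by $1/\epsilon$. Each is a ratio of trigonometric polynomials of degree at most $2N$, so it is constant or takes each value at most $4N$ times. Its total variation is thus at most $8N/\epsilon$, and $\int\|R'\|_{\rm HS}\,d\phi\le16N^3/\epsilon$.

Chebyshev's inequality now bounds the measure of $\{\|R'\|_{\rm HS}\ge\delta/(2\epsilon^2)\}$. This set is defined by a trigonometric inequality of degree $O(N)$, so it consists of $O(N)$ arcs. ∎

**The exceptional phases.** Put $j(k)=\lfloor k^{v/(6d)}\rfloor$ and $\epsilon_k=e^{-(\ln k)^2}$. Apply Lemma 3, with $\epsilon=\epsilon_k$ and $\delta=k^{-2}$, to

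$$
T_k=H_{B_{j(k)}}\otimes1-1\otimes H_{\Lambda_k}.
$$

The size of $T_k$ is polynomial in $k$. The resulting set $\mathcal B_k$ is covered by $k^C$ arcs of length at most $k^C\epsilon_k$. So the phases that lie in infinitely many $\mathcal B_k$ form a set of Hausdorff dimension zero.

Fix any other phase in the arc. Let $\psi$ be a generalized eigenfunction with energy $E$ in the interior of $K$.

**The inner derivative.** Let $N_j=\langle1_{B_j}\psi,H'1_{B_j}\psi\rangle$. By (4),

$$
N_{j+1}-N_j=\langle\psi_j,H'\psi_j\rangle+O(e^{-c\ell_j}).
$$

By (5), for large $j$ either $m_j\le e^{-c\ell_j}$ or Lemma 2 applies to $\psi_j/m_j$. In both cases $N_{j+1}-N_j\ge-e^{-c\ell_j}$. Thus $N_j$ has a limit in $(-\infty,+\infty]$.

If the limit is positive, then $N_j\ge c$ for large $j$. Otherwise $N_j\le\sum_{i\ge j}e^{-c\ell_i}$. We also have $c\le\|1_{B_{j(k)}}\psi\|^2\le Ck^{1/2}$. So for large $k$, the normalization $\Psi_k$ of $1_{B_{j(k)}}\psi$ satisfies

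$$
\langle\Psi_k,H'\Psi_k\rangle\ge ck^{-1/2}\qquad\text{or}\qquad\langle\Psi_k,H'\Psi_k\rangle\le k^{-2}. \tag{11}
$$

Moreover, $\|(H_{B_{j(k)}}-E)\Psi_k\|\le\epsilon_k^2$ by (5), because $\ell_{j(k)}$ grows like a power of $k$.

**Distant shells are not resonant.** Suppose that $k$ is large and that $H_{\Lambda_k}$ has an eigenvalue within $\epsilon_k^2$ of $E$, with unit eigenvector $\varphi$. By (4) and Lemma 2, $\langle\varphi,H'\varphi\rangle\in[c/k,C/k]$. This differs by at least $k^{-2}$ from both alternatives in (11). The vector $\Psi_k\otimes\varphi$ then shows that $\phi\in\mathcal B_k$.

Consequently $\operatorname{dist}(E,\operatorname{spec}H_{\Lambda_k})>\epsilon_k^2$ for all large $k$. Together with (5), this gives

$$
m_k\le e^{-c\ell_k}\max(m_{k-1},m_{k+1})\qquad\text{for all large }k. \tag{12}
$$

If $m_k>e^{-c\ell_k}m_{k-1}$ for one such $k$, then (12) forces $m_{i+1}\ge e^{c\ell_i}m_i>0$ for all $i\ge k$. This contradicts the polynomial bound on $\psi$. Hence $m_k\le e^{-c\ell_k}m_{k-1}$ for all large $k$, and so $|\psi(n)|\le Ce^{-c|n|}$.

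Every generalized eigenfunction with energy in the interior of $K$ is thus an exponentially decaying eigenfunction. Countably many intervals $K$ exhaust $(E_{\min},E_-)$, and for each of them finitely many arcs cover the circle. Below $E_{\min}$ the spectrum is discrete. The density of the eigenvalues follows from part (a). ∎

## IV. Conclusions

We have extended the slowly varying off-diagonal model to every dimension and located its mobility edges by proof, for all $0<v<1$.

(1) For the Euclidean modulation, $E_-=-2d+|\mu-2d\lambda|$ separates Anderson localization from a.c. spectrum whenever $|\mu-2(d-1)\lambda|<2$. The mirror statement holds at $E_+$. The kink of Ref. [7] moves to $\mu=2d\lambda$, where the bottom of the frozen band is independent of $\theta$ and the lower localized band shrinks to a point.

(2) Modulated hopping alone produces the transition. On the square lattice with $\mu=0$ and $0<\lambda<1$, the a.c. spectrum is exactly $[-4(1-\lambda),4(1-\lambda)]$. For almost every phase the rest of the spectrum is pure point. On the cubic lattice, the edges $\pm6(1-\lambda)$ are established for $0<\lambda<1/2$.

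(3) For the modulation in the graph distance, the a.c. spectrum is exactly $[E_-,E_+]$ when $|\mu|<2d$, and it disappears at $|\mu|=2d$.

Several points remain open. We have not excluded singular spectrum embedded in the a.c. region. For the Euclidean modulation we do not determine the spectral type between the two axial windows, and when (3) fails we prove only Theorem 1(a) at the lower edge. For the graph distance we show that the outer spectrum is zero-dimensional, but not that it is pure point. Finally, the proof does not decide whether a prescribed phase, such as $\phi=0$, is exceptional.
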